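\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sf}{\mathscr{S}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Spanning surfaces in 3-graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgakopoulos, Haslegrave, Montgomery and Narayanan showed that a 3-uniform hypergraph on $n$ vertices with minimum codegree at least $n/3+o(n)$ contains a spanning triangulation of any given connected, closed surface. We give a short proof of their theorem that needs no regularity lemma, no absorbers and no concentration inequalities. Its only combinatorial tools are Hall's theorem and Erd\H{o}s's theorem on complete partite hypergraphs.
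\end{abstract}

\maketitle

\section{Introduction}

Dirac's theorem~\cite{dirac} says that a graph on $n\ge3$ vertices with minimum degree at least $n/2$ has a Hamiltonian cycle. A cycle is a triangulated circle, and Gowers and Conlon independently asked for a two-dimensional counterpart of this result (see~\cite{ghmn}). The purpose of this paper is to give a short proof of the theorem that answers their question.

By a \emph{surface} we mean a connected, closed $2$-manifold. A \emph{copy} of a surface $\Sf$ in a $3$-uniform hypergraph (or \emph{$3$-graph}) $\HH$ is a set of edges, called its \emph{faces}, that generates a simplicial complex homeomorphic to $\Sf$. The copy is \emph{spanning} if every vertex of $\HH$ lies on a face. The \emph{minimum codegree} $\delta_2(\HH)$ is the least number of edges containing a pair of vertices. The following result is due to Georgakopoulos, Haslegrave, Montgomery and Narayanan~\cite{ghmn}.

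\begin{theorem}\label{main}
Let $\Sf$ be a surface and let $\mu>0$. If $n$ is sufficiently large, then every $n$-vertex $3$-graph $\HH$ with $\delta_2(\HH)\ge n/3+\mu n$ contains a spanning copy of $\Sf$.

On the other hand, for every $n\ge3$ there is an $n$-vertex $3$-graph with minimum codegree $\lfloor n/3\rfloor-1$ in which no copy of a surface has more than $2\lceil n/3\rceil$ vertices.
\end{theorem}

For the second assertion, we recall the construction from~\cite{ghmn}. Split $n$ vertices as evenly as possible into sets $V_1,V_2,V_3$, indexed modulo $3$. The edges are the triples with two vertices in $V_i$ and one in $V_{i+1}$, for some $i$. A pair inside $V_i$ lies in $|V_{i+1}|$ edges, and a pair meeting both $V_i$ and $V_{i+1}$ lies in $|V_i|-1$ edges, so the minimum codegree is $\lfloor n/3\rfloor-1$. Edges sharing a pair have the same index $i$, and any two faces of a surface are joined by a sequence of faces in which consecutive ones share a pair. Hence every copy of a surface lies within some $V_i\cup V_{i+1}$.

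The only earlier proof of the first assertion that we know of is the original one. It classifies the edges by their connectivity through several rounds of colouring, covers most vertices using Szemer\'edi's regularity lemma and a structural lemma on matchings, and finishes with absorbers and two random reservoirs.

The closest later work is that of Illingworth, Lang, M\"uyesser, Parczyk and Sgueglia~\cite{ilmps}. They find spanning spheres in every uniformity when there are no isolated vertices and all non-zero codegrees are at least $n/2+o(n)$, using the blow-up covers of Lang~\cite{lang} and of Lang and Sanhueza-Matamala~\cite{ls1,ls2}. Allsop, Lamaison, Lang and Rathke~\cite{allr} used the bandwidth theorem of~\cite{ls1} to determine the vertex-degree threshold for spanning surfaces. Neither result applies at codegree $n/3+o(n)$.

Our proof borrows from both lines of work. From~\cite{ilmps,ls1,ls2} we take the plan of covering the vertices by complete blow-ups, joining these by means of Erd\H{o}s's theorem without drawing too many vertices from any one class, and only then filling them with spheres. From~\cite{ghmn} we take double pyramids and the device of subdividing their faces. The count in Lemma~\ref{hubs} adapts a count of triangles in~\cite{ghmn}, and an observation of Mycroft on rainbow triangles (see~\cite{ghm}).

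The simplification comes from two sources. All connections are routed through vertices with well-connected links, so that no edges need to be coloured. Also, an almost perfect tiling is extracted, by Hall's theorem, from a greedily chosen family of \emph{overlapping} blow-ups of four-vertex $3$-graphs. This replaces the regularity lemma and the matching lemma of~\cite{ghmn}, as well as the sampling on which blow-up covers rely.

Section~\ref{s:prelim} lists the classical results that we use, and Section~\ref{s:outline} describes the argument informally. The proof occupies Section~\ref{s:proof}, and Section~\ref{s:conc} contains some closing remarks.

\section{Preliminaries}\label{s:prelim}

Let $\HH$ be a $3$-graph. We write $N(xy)$ for the set of vertices $z$ such that $xyz$ is an edge. The \emph{link} $L(z)$ is the graph on the vertices other than $z$ in which $x$ and $y$ are adjacent when $xyz$ is an edge. A triple $(X,Y,Z)$ of non-empty disjoint vertex sets is \emph{complete} if $xyz$ is an edge for all $x\in X$, $y\in Y$ and $z\in Z$. We call these the \emph{edges of the triple}, and we call $X$, $Y$ and $Z$ its \emph{classes}.

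Erd\H{o}s~\cite{erdos} proved that every sufficiently large $r$-graph of given positive density contains a complete $r$-partite $r$-graph with classes of given size. We use this in the following form.

\begin{theorem}\label{box}
For all $r,s\in\N$ and $\alpha>0$, there is a $t\in\N$ with the following property. If $V_1,\dots,V_r$ are finite sets of size at least $t$, and $E\subset V_1\times\dots\times V_r$ has size at least $\alpha|V_1|\cdots|V_r|$, then $E$ contains a product $U_1\times\dots\times U_r$ with $|U_1|=\dots=|U_r|=s$. \qed
\end{theorem}

To obtain this form, pass by averaging to $t$-element subsets of the $V_i$ on which $E$ still has density at least $\alpha$, and regard them as the disjoint classes of an $r$-partite $r$-graph. Note that if two coordinates differ in every tuple of $E$, then the corresponding sets $U_i$ are disjoint.

We also need Hall's theorem~\cite{hall}, in its version with multiplicities.

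\begin{theorem}\label{hall}
Let $C_1,\dots,C_r$ be finite sets and let $c_1,\dots,c_r\in\N$. If $|\bigcup_{i\in I}C_i|\ge\sum_{i\in I}c_i$ for every set of indices $I$, then there are pairwise disjoint sets $C_i'\subset C_i$ with $|C_i'|=c_i$. \qed
\end{theorem}

Every surface has a finite triangulation, by a theorem of Rad\'o~\cite{rado}. In its barycentric subdivision, each face has one vertex coming from a simplex of each dimension. Thus \emph{any complete triple with large enough classes contains a copy of any given surface}.

Finally, $a\ll b$ means that $a$ is small enough in terms of $b$, and the constants in a hierarchy are chosen from right to left. A \emph{sphere} always means a copy of the $2$-sphere.

\section{Overview of our strategy}\label{s:outline}

We split the vertices among many small spheres, one copy of $\Sf$, and tubes that join these together in a connected sum.

The main obstacle to finding tubes is that two edges need not be joined by a sequence of edges in which consecutive ones share a pair. However, a codegree of $n/3+\mu n$ forces linearly many vertices to have robustly connected links, and we call these \emph{hubs}. To pass from an edge containing a hub $z$ to an edge containing a hub $z'$, walk in $L(z)$ until reaching $z'$, and then continue from $z$ in $L(z')$. Theorem~\ref{box} thickens such walks into tubes.

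Most vertices will be covered by \emph{tiles}. A tile is a blow-up of two or three edges on four vertices, one of which is a hub. Its proportions are chosen so that it is spanned by a sphere even after a small fraction of each class has been removed. The key fact is that, whatever weights we put on the vertices, some tile has essentially no more than the average weight. We choose overlapping tiles one at a time, weighting each vertex by the number of times it has been covered so far. This covers almost all vertices almost equally often, and Hall's theorem then shrinks the tiles to disjoint ones.

The few uncovered vertices and the tubes are dealt with greedily, using vertices taken from the tiles.

\section{Proof of the main result}\label{s:proof}

Throughout this section, $\mu\in(0,1)$ is fixed, $n$ is large in terms of $\mu$, and $\HH$ is a $3$-graph on an $n$-element set $V$ with $\delta_2(\HH)\ge(1/3+\mu)n$. We set
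\[\gamma=\mu^4/400\qquad\text{and}\qquad k=\lceil 6/\mu^2\rceil.\]

\subsection{Tubes and spheres}

The eight edges of a complete triple with classes of size two form a sphere, the \emph{octahedron}. Call two disjoint edges \emph{opposite} if they lie in a common octahedron. In particular, any two disjoint edges of a complete triple are opposite. A \emph{tube} is a sequence of at least two pairwise disjoint edges in which consecutive edges are opposite. Taking the other six faces of an octahedron for each consecutive pair gives a cylinder, bounded by the boundaries of the first and last edges.

Suppose that the first and last edges of a tube are faces of two vertex-disjoint surfaces, and that its other edges avoid both surfaces. Replacing these two faces by the cylinder gives a copy of the connected sum, whose vertices are those of the two surfaces and of the tube. We refer to this as \emph{gluing}. If one of the two surfaces is a sphere, then the result is homeomorphic to the other.

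\begin{lemma}\label{tripartite}
Suppose that, in a complete triple, the sizes of any two classes add up to at least two more than the size of the third. Then some of its edges form a sphere containing all its vertices.
\end{lemma}

\begin{proof}
Write the sizes as $2+a$, $2+b$ and $2+c$, and let $d\in\{0,1\}$ have the parity of $a+b+c$. By hypothesis, the three coefficients below that are written as fractions are non-negative integers:
\[(a,b,c)=d(1,1,1)+\tfrac{a+b-c-d}{2}(1,1,0)+\tfrac{a+c-b-d}{2}(1,0,1)+\tfrac{b+c-a-d}{2}(0,1,1).\]
Start with an octahedron. To add one new vertex from each class, replace a face by the seven other faces of an octahedron on that face and the new vertices. To add new vertices $x'$ and $y'$ from two given classes, take two faces $xyz$ and $xyz'$ with $x$ in the class of $x'$ and $y$ in the class of $y'$. Subdivide $xy$ into the path $xy'x'y$, and join $x'$ and $y'$ to both $z$ and $z'$. These operations yield the required sphere.
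\end{proof}

\subsection{Hubs and connections}

A vertex $z$ is a \emph{hub} if, for any distinct $u,v\in V\setminus\{z\}$, there is some $2\le i\le6$ such that $L(z)$ contains at least $\gamma n^{i-1}$ walks of length $i$ from $u$ to $v$.

\begin{lemma}\label{hubs}
There are at least $\mu n/3$ hubs.
\end{lemma}

\begin{proof}
Say that $u,v\ne z$ are \emph{close at $z$} if $|N(zu)\cap N(zv)|\ge\mu n/3$; in particular, $u$ is close to itself. Say that a pair of distinct vertices is \emph{linked at $z$} if it is close at $z$ or is an edge of $L(z)$. By inclusion--exclusion,
\begin{equation}\label{three}
\text{among any three sets $N(xy)$, some two share at least $\mu n$ vertices.}
\end{equation}

Apply~\eqref{three} to $N(xy)$, $N(yz)$ and $N(zx)$. It shows that every set of three vertices has a member at which the other two are linked. If the set is an edge, then all three members have this property. There are at least $(1/3+\mu)\binom n3$ edges, so the number of linked pairs, summed over all $z$, is at least
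\[\binom n3+2\Bigl(\frac13+\mu\Bigr)\binom n3=\Bigl(\frac59+\frac{2\mu}3\Bigr)n\binom{n-1}2.\]
Hence there are at least $\mu n/3$ vertices $z$ at which at least $(5/9+\mu/3)\binom{n-1}2$ pairs are linked. We fix such a $z$ and show that it is a hub.

For $u\ne z$, let $C(u)$ be the set of vertices close to $u$ at $z$, and put $D=N(zu)$. Since $|D|\ge n/3$, we have
\[(1/3+\mu)n|D|\le\sum_{x\in D}|N(zx)|=\sum_{p\ne z}|N(zp)\cap D|\le|C(u)||D|+\mu n|D|,\]
and so $|C(u)|\ge n/3$.

Now let $u,v\ne z$ be distinct. If they are close, then they are joined in $L(z)$ by at least $\mu n/3$ walks of length $2$. Otherwise, \eqref{three} gives $C(u)\cup C(v)=V\setminus\{z\}$. We may therefore partition $V\setminus\{z\}$ into sets $U\subset C(u)$ and $U'\subset C(v)$, each of size at least $n/3$. Then $|U||U'|\ge\frac49\binom{n-1}2$, so at least $\frac\mu3\binom{n-1}2\ge\mu n^2/7$ pairs $(p,q)\in U\times U'$ are linked. If at least half of these are edges of $L(z)$, then there are at least $(\mu/14)(\mu/3)^2n^4$ walks of length $5$ from $u$ to $v$, passing through $p$ and then $q$. If not, then at least half are close, and there are at least $(\mu/14)(\mu/3)^3n^5$ walks of length $6$. Both bounds suffice.
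\end{proof}

A \emph{block} is a complete triple $(X,Y,Z)$ in which every vertex of $Z$ is a hub. Any two large blocks can be joined by a short tube.

\begin{lemma}\label{connect}
Let $1/n\ll1/t\ll\mu$. Let $P$ and $P'$ be vertex-disjoint blocks whose classes have size at least $t$, and let $F\subset V$ satisfy $|F|\le\gamma n/10$. Then there is a tube on at most $42$ vertices that starts with an edge of $P$, ends with an edge of $P'$, and contains no vertex of $F$ outside these two blocks.
\end{lemma}

\begin{proof}
Write $P=(X,Y,Z)$ and $P'=(X',Y',Z')$, and take edges $xyz$ of $P$ and $x'y'z'$ of $P'$, labelled accordingly. Consider walks
\[y=p_0,p_1,\dots,p_i=z'\ \text{ in }L(z)\qquad\text{and}\qquad z=q_0,q_1,\dots,q_j=y'\ \text{ in }L(z').\]
They give a sequence of edges
\begin{equation}\label{strip}
xyz,\ zp_0p_1,\ \dots,\ zp_{i-1}p_i,\ z'q_0q_1,\ \dots,\ z'q_{j-1}q_j,\ x'y'z'.
\end{equation}
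At most $5|F|n^{i-2}\le\gamma n^{i-1}/2$ walks of length $i\le6$ with given ends have an internal vertex in $F$. As $z$ and $z'$ are hubs, there are $2\le i,j\le6$ for which at least $\gamma^2n^{i+j-2}/4$ such pairs of walks have no internal vertex in $F$.

Fix the most frequent value of $(i,j)$ over all choices of the two edges. The resulting tuples $(x,y,z,x',y',z',p_1,\dots,p_{i-1},q_1,\dots,q_{j-1})$ have density at least $\gamma^2/100$ in
\[X\times Y\times Z\times X'\times Y'\times Z'\times(V\setminus F)^{i+j-2}.\]
By Theorem~\ref{box}, they contain a product of sets of size $42$. Replacing each coordinate by its set turns~\eqref{strip} into a sequence of at most $14$ complete triples, in which consecutive triples have two classes in common. Choose an edge from each triple in turn, disjoint from those already chosen. Consecutive edges are then opposite, so we have the required tube.
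\end{proof}

\subsection{Tiles}

An \emph{$m$-tile} consists of four disjoint sets $X,Y,Z,W$, its \emph{classes}, such that $(X,Y,Z)$ is a block and one of the following holds.
\begin{enumerate}
\item\label{typea} At least one of $(X,Y,W)$ and $(X,Z,W)$ is complete, and
\[(|X|,|Y|,|Z|,|W|)=m\cdot(k+1,\,1,\,1,\,k).\]
\item\label{typeb} Both $(X,Y,W)$ and $(X,Z,W)$ are complete, and
\[(|X|,|Y|,|Z|,|W|)=m\cdot(4k+1,\,k+1,\,1,\,k).\]
\end{enumerate}
We call $(X,Y,Z)$ the block of the tile, and identify a tile with its vertex set when convenient.

\begin{lemma}\label{fill}
Let $m\ge10$, and delete at most $m/10$ vertices from each class of an $m$-tile. Then the remaining vertices form the vertex set of a sphere, some face of which is an edge of the block of the tile.
\end{lemma}

\begin{proof}
Let $X,Y,Z,W$ denote the classes after the deletion. In case~\ref{typea}, the roles of $Y$ and $Z$ are symmetric here, so suppose that $(X,Y,Z\cup W)$ is complete. Its first and third classes have sizes between $(k+0.8)m$ and $(k+1)m$, and $0.9m\le|Y|\le m$. Thus Lemma~\ref{tripartite} applies, and any face at a vertex of $Z$ is an edge of the block.

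In case~\ref{typeb}, form an abstract double pyramid by joining two vertices of $Z$ to a cycle that alternates between all of $W$ and $|W|$ vertices of $Y$. Each of its $4|W|$ triangles meets $Y$, $Z$ and $W$. Subdivide each triangle into three, using a different vertex of $X$ each time. All the new triangles are edges of $\HH$, so they form a sphere, and this sphere has a face in the block. The numbers of unused vertices in $X$, $Y$ and $Z$ are
\[|X|-4|W|,\qquad|Y|-|W|\qquad\text{and}\qquad|Z|-2.\]
The first two lie between $0.9m$ and $1.4m$, and the third between $0.9m-2$ and $m$. By Lemma~\ref{tripartite}, the unused vertices form a second sphere, all of whose faces are in the block. Glue the two spheres using a face of each in the block.
\end{proof}

The next lemma explains the proportions of the tiles. It is a dual form of the existence of a fractional tiling, in the spirit of Koml\'os~\cite{komlos}. For a function $w$ on $V$, we write $\overline w$ for its average, and $w(T)$ for its sum over a set $T$.

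\begin{lemma}\label{light}
Let $1/n\ll1/M,\eta,\mu$, and let $F\subset V$ satisfy $|F|\le\mu n/12$. Suppose that $w\colon V\to[0,\infty)$ vanishes on at least $\eta n$ vertices outside $F$. Then there is an $M$-tile $T$ disjoint from $F$ with $w(T)\le\overline w|T|$.
\end{lemma}

\begin{proof}
Set $\theta=3\overline w/(1+\mu)$. We choose distinct vertices $x,z,y,u\notin F$ in turn.
\begin{enumerate}[label=(\roman*)]
\item Choose $x$ with $w(x)=0$. There are at least $\eta n$ choices.
\item Choose a hub $z$ with $w(z)\le6\overline w/\mu$. At most $\mu n/6$ vertices have larger weight, so by Lemma~\ref{hubs} there are at least $\mu n/13$ choices.
\item Choose $y\in N(xz)$ with $w(y)\le\theta$. At most $(1+\mu)n/3$ vertices have larger weight, so there are at least $\mu n/2$ choices.
\item Let $d(u)$ be the number of the two sets $N(xy)$ and $N(xz)$ that contain $u$. Choose $u$ with $d(u)\ge1$ and $w(u)\le d(u)\theta/2$. The sum of $d$ over $V$ is at least $2(1/3+\mu)n$. The vertices with $w(u)>d(u)\theta/2$ contribute at most $2(1+\mu)n/3$ to this sum, and $F$ contributes at most $\mu n/6$. This leaves at least $7\mu n/6$, so there are at least $\mu n/2$ choices.
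\end{enumerate}
We obtain at least $\eta\mu^3n^4/52$ quadruples $(x,y,z,u)$. At least a third of them agree on which of $N(xy)$ and $N(xz)$ contain $u$. By Theorem~\ref{box}, these contain a product of four sets of size $(4k+1)M$, which are necessarily disjoint. Trimming the sets gives an $M$-tile $T$, of type~\ref{typea} if $d(u)=1$ and of type~\ref{typeb} if $d(u)=2$.

In the first case, $|T|=(2k+3)M$ and $w(Y\cup W)\le(1+k/2)M\theta$. In the second, $|T|=(6k+3)M$ and $w(Y\cup W)\le(2k+1)M\theta$. In both cases, $w(Y\cup W)\le\theta|T|/3$ and $|Z|\le|T|/(2k)$, while $w(X)=0$. Hence
\[\frac{w(T)}{|T|}\le\frac\theta3+\frac{3\overline w}{k\mu}\le\Bigl(\frac1{1+\mu}+\frac\mu2\Bigr)\overline w\le\overline w.\qedhere\]
\end{proof}

\subsection{An almost perfect tiling}

We now turn Lemma~\ref{light} into a tiling. The sum-of-squares estimate in the proof is the one familiar from the perceptron algorithm~\cite{novikoff}.

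\begin{lemma}\label{tiling}
Let $1/n\ll1/m,\e,\mu$ with $\e<1$. Then there are pairwise disjoint $m$-tiles covering all but at most $\e n$ vertices.
\end{lemma}

\begin{proof}
Set $\eta=\mu\e^2/36$ and $K=\lceil1/\eta\rceil$. Starting from the empty list, we build a list of $Km$-tiles, which may overlap or repeat. At each stage, let the \emph{load} $\ell(v)$ be the number of listed tiles containing $v$, and put
\[F=\{v:\ell(v)=K\}\qquad\text{and}\qquad\Phi=\sum_{v\in V}\bigl(\ell(v)-\overline\ell\,\bigr)^2.\]
Each new tile will avoid $F$, so no load will exceed $K$.

While $|F|\le\mu n/12$, we add a tile as follows. Let $\tau$ be the $\lceil\eta n\rceil$-th smallest load, so that $\tau<K$, and let $w=\max\{\ell-\tau,0\}$. Then $w$ vanishes on at least $\eta n$ vertices outside $F$, and we add the $Km$-tile $T$ given by Lemma~\ref{light}.

The function $\tau+w$ is at least $\ell$ everywhere. It exceeds $\ell$ at fewer than $\eta n$ vertices, and never by more than $K$. Therefore, in terms of the loads before $T$ is added,
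\[\ell(T)\le(\tau+\overline w)|T|\le(\overline\ell+\eta K)|T|.\]
A sum of squared deviations is smallest when taken about the mean, so the new value of $\Phi$ is at most
\[\sum_{v\in V}\bigl(\ell(v)+\mathbf 1_T(v)-\overline\ell\,\bigr)^2=\Phi+2\bigl(\ell(T)-\overline\ell|T|\bigr)+|T|\le\Phi+3\eta K|T|.\]
The sizes of the listed tiles sum to at most $Kn$. So the process stops, and at that point $\Phi\le3\eta K^2n$ and $|F|>\mu n/12$. Since $\Phi\ge|F|(K-\overline\ell)^2$, the choice of $\eta$ gives $\overline\ell\ge(1-\e)K$.

Finally, list all classes of the listed tiles as $C_1,\dots,C_r$. Each vertex lies in at most $K$ of them, so $|\bigcup_{i\in I}C_i|\ge\sum_{i\in I}|C_i|/K$ for every $I$. Theorem~\ref{hall} gives pairwise disjoint sets $C_i'\subset C_i$ with $|C_i'|=|C_i|/K$. These form disjoint $m$-tiles, which cover $\overline\ell n/K\ge(1-\e)n$ vertices.
\end{proof}

\subsection{Assembling the surface}

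\begin{proof}[Proof of Theorem~\ref{main}]
Only the first assertion remains, and we may assume that $\mu<1$. Choose constants
\[1/n\ll1/m\ll\e\ll1/t\ll\mu,\]
where $t\ge100$ and $\Sf$ has a $3$-partite triangulation with at most $t$ vertices. By Lemma~\ref{tiling}, there are disjoint $m$-tiles $T_1,\dots,T_p$ covering all vertices outside a set $B$ with $|B|\le\e n$. Note that $1\le p\le n/m\le\e n$.

\smallskip
\noindent\textbf{Reserve small blocks.}
Inside the block of each $T_i$, choose a block $P_i$ with classes of size $2t$. Inside the block of $T_1$, also choose a copy $S_0$ of $\Sf$ that has at most $t$ vertices and avoids $P_1$. Declare the vertices of $B$, of $S_0$ and of all the $P_i$ to be \emph{used}.

Further vertices will become used in the next two stages. At any moment, call a class of a tile \emph{exhausted} if at least $m/20$ of its vertices are used. Let $F$ be the set of vertices that are used or lie in an exhausted class. The two stages consist of at most $\e n$ steps that each use $6t$ new vertices, and at most $2\e n$ steps that each use at most $42$ new vertices. New vertices are always taken from outside the current set $F$. This has two consequences.

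First, as $6t\le m/20$, no class of a tile ever has more than $m/10$ used vertices. Second, at most $16t\e n$ vertices are ever used. Classes have size at most $5km$, so throughout we have
\[|F|\le(1+100k)\cdot16t\e n\le\gamma n/10.\]

\smallskip
\noindent\textbf{Cover the leftover vertices.}
Take each $v\in B$ in turn. There are at least $(\mu n/4)(n/4)^2$ ways to choose, outside $F$, a hub $z$, a vertex $y\in N(vz)$ and a vertex $x\in N(yz)$. By Theorem~\ref{box}, these triples $(x,y,z)$ contain a product $X\times Y\times Z$ of sets of size $2t$. Then $(X\cup\{v\},Y,Z)$ is a block, and we declare its vertices used. Call the blocks found in this way $P_{p+1},\dots,P_q$, so that $q\le2\e n$.

\smallskip
\noindent\textbf{Connect the blocks.}
For $j=1,\dots,q-1$ in turn, apply Lemma~\ref{connect} to $F$, to $P_{j+1}$, and to what is left of $P_j$ after removing the vertices of the previous tube, if there is one. Declare the vertices of the resulting tube used. We obtain pairwise vertex-disjoint tubes, of which the $j$th runs from an edge of $P_j$ to an edge of $P_{j+1}$. It avoids $S_0$ and all the other blocks $P_i$.

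\smallskip
\noindent\textbf{Fill in the spheres and glue.}
Each $P_j$ has at most $84$ vertices on tubes. By Lemma~\ref{tripartite}, its other vertices form a sphere $S_j$ consisting of edges of $P_j$. By Lemma~\ref{fill}, the unused vertices of each $T_i$ form a sphere $R_i$ with a face in the block of $T_i$. The vertex sets of $S_0,S_1,\dots,S_q$, of $R_1,\dots,R_p$ and of the tubes partition $V$.

Recall that disjoint edges of a block are opposite. We may therefore glue $S_0$ to $S_1$, and $R_i$ to $S_i$ for each $1\le i\le p$, along tubes of two edges. For $1\le j<q$, we may also extend the $j$th tube by a face of $S_j$ at its start and a face of $S_{j+1}$ at its end, and glue along it. Each of $S_1,\dots,S_q$ has at least eight faces and takes part in at most four gluings, so distinct faces can be chosen throughout. The gluings form a tree, and all the surfaces other than $S_0$ are spheres. The result is thus a copy of $\Sf$ with vertex set $V$.
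\end{proof}

\section{Conclusion}\label{s:conc}

The constant $1/3$ enters the proof in two different ways, matching the two extremal constructions in~\cite{ghmn}. Lemma~\ref{hubs} overcomes the lack of connectivity in the example from the introduction. Lemma~\ref{light} overcomes a lack of space: an independent set can occupy at most about two thirds of a large triangulated sphere, and the class $X$ of a tile of type~\ref{typeb} has about this proportion.

The argument also allows the genus to grow linearly with $n$. Take $t$ large enough for both the torus and the projective plane, and reserve a copy of one of them in each of $g$ tiles in place of $S_0$. All the estimates still hold, and there are at least $cn$ tiles for some $c=c(\mu)>0$. So $\HH$ contains a spanning connected sum of $g$ tori, and one of $g$ projective planes, for every $1\le g\le cn$.

We have not addressed the conjectures in~\cite{ghmn} that the error term can be removed for the sphere, and that codegree above $n/r$ forces a spanning $(r-1)$-sphere in an $r$-graph. The proof of Lemma~\ref{tiling} from Lemma~\ref{light} does not depend on the uniformity, so it may be useful for the latter. One would still need a substitute for Lemma~\ref{hubs}; for recent progress on connectivity in $4$-graphs, see~\cite{dhlnz}.

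\end{document}
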